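# A Short Proof for Sequential Testing with Subadditive Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In sequential testing of a series system, we want to learn at minimum expected cost whether any of $n$ independent components has failed. Harris, Nagarajan and Tan studied this problem under subadditive costs. They proved that a truncated greedy algorithm is a $(4\rho+\gamma)$-approximation, given a $\rho$-approximate ratio oracle and a $\gamma$-approximate value oracle. Their proof combines a reduction to minimum sum set cover, the histogram analysis of that problem, and a separate analysis of the truncation. We replace all three by one elementary inequality, summed over the batches of an optimal solution. The proof is self-contained and gives the better ratio $\max\{4\rho,\,2\rho+\gamma\}$ for the same algorithm.

## 1 Introduction

Suppose that a technician must certify a machine with $n$ parts, each of which may be faulty independently of the others. One faulty part is enough to reject the machine, so inspection ends at the first failed test. If every test is paid for separately, it is optimal to sort the tests by the ratio of cost to failure probability [Mit60, But72].

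Often, however, tests share work, such as opening a module or traveling to a site. It is then cheaper to run them in batches, and the cost of a set of tests is only *subadditive*. Harris, Nagarajan and Tan [HNT25] showed that repeatedly choosing the batch of best ratio can lose a factor $\Omega(\sqrt n)$ in this setting. Their main theorem repairs the greedy rule by cutting it off at a suitable point and running all remaining tests together. This paper gives a short, direct proof of that theorem.

### 1.1 Problem Definition

We use the model of [HNT25]. Test $i\in[n]$ passes with probability $p_i$, independently of the other tests. For $S\subseteq[n]$, let $P(S)=\prod_{i\in S}p_i$.

#### 1.1.1 Cost structure

The allowed batches form a downward closed family $\mathcal F\subseteq 2^{[n]}$ that covers $[n]$, and each $B\in\mathcal F$ has a cost $c_B\ge0$. For any $S\subseteq[n]$, let $c(S)$ be the least total cost of allowed batches that cover $S$. The function $c$ is monotone and subadditive, and $c(\varnothing)=0$. As in [HNT25], we take $c_B=c(B)$ for $B\in\mathcal F$.

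The *subadditive series testing* problem (SST) asks for an ordered partition $\langle O_1,\dots,O_m\rangle$ of $[n]$ into batches that minimizes the expected cost
$$\sum_{j=1}^m P(O_1\cup\dots\cup O_{j-1})\cdot c(O_j).$$
We denote the minimum by $\mathsf{OPT}$.

#### 1.1.2 Oracles for the cost function

Costs are accessed through two oracles, with parameters $\gamma,\rho\ge1$.

**Definition 1.1 (value oracle).** On input $S\subseteq[n]$, a $\gamma$-approximate value oracle outputs allowed batches that cover $S$ and cost at most $\gamma\, c(S)$ in total.

**Definition 1.2 (ratio oracle).** On input $U\subseteq[n]$ with $P(U)<1$, a $\rho$-approximate ratio oracle outputs an allowed batch $B\subseteq U$ with $P(B)<1$ and a number $C\ge c(B)$. The ratio $\lambda=C/(1-P(B))$ is within a factor $\rho$ of the best one. That is, every allowed batch $W\subseteq U$ satisfies
$$\lambda\cdot(1-P(W))\le\rho\cdot c(W).\tag{1}$$

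As remarked in [HNT25], (1) then holds for *every* $W\subseteq U$. To see this, intersect the batches of a cheapest cover of $W$ with $W$. This gives allowed batches $W_1,\dots,W_h$ with union $W$ and total cost at most $c(W)$. Now add (1) over these batches and use the union bound $1-P(W)\le\sum_a(1-P(W_a))$.

### 1.2 Results and Techniques

We prove Theorem 1.1 of [HNT25] in the following stronger form.

**Theorem 1.1.** *Given a $\gamma$-approximate value oracle and a $\rho$-approximate ratio oracle, SST can be approximated in polynomial time within a factor*
$$\max\{4\rho,\;2\rho+\gamma\}\;\le\;4\rho+\gamma .$$

The proof in [HNT25], which is the only earlier one we know, has three stages.

- It encodes the test outcomes as an exponential-size instance of minimum sum set cover (MSSC), and checks that the two greedy rules agree.
- It extends the histogram argument of Feige, Lovász and Tetali [FLT04] to approximate greedy choices with costs.
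- It selects a truncation point and compares the truncated and untruncated solutions on each outcome. The outcome in which all tests pass is charged separately, because MSSC does not see it.

There, truncation is an extra loss to be bounded after the greedy solution has been analyzed. We instead use truncation to carry out the analysis. Imagine that we may quit the greedy sequence at any point by paying a penalty $y$. At the last optimal quitting point, the next greedy ratio exceeds $y$. So every set of remaining tests that is cheap compared to $y$ is likely to pass. We raise the penalty once for each batch of the optimal solution, and this observation lets that batch pay for the increase. The whole argument is Lemma 2.1 and a telescoping sum.

The same idea also gives a constant below $4$ (§2.1). That refinement is not needed for Theorem 1.1.

### 1.3 Related Work

The ratio rule for batches was proposed in [DÖS+17], and the truncated algorithm analyzed here is due to [HNT25]. For additive costs plus a fixed setup cost, [DGSÜ16] gave a constant-factor approximation and [SS22] gave a PTAS. See [Ünl25] for a recent survey.

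The factor $4$ for greedy MSSC is implicit in [BBH+98] and has proofs by histograms [FLT04] and by dual fitting (see [BBFT20]). Happach, Hellerstein and Lidbetter [HHL20] extended the histogram proof to min-sum ordering problems with subadditive costs. Our proof shares one observation with [FLT04]: when the greedy ratio is large, a cheap set cannot remove much of the remaining probability.

Studying a sequential problem as a function of the price of quitting goes back to Whittle's retirement option for bandits [Whi80]. A similar outside option appears in work on Pandora's box with correlations [CGMT21]. We borrow this viewpoint, but use no theorem from any of these papers.

## 2 Algorithm

We first recall the algorithm of [HNT25]. We end its greedy phase once no remaining test can fail, since no batch has a finite ratio after that.

> **Algorithm 1 (truncated greedy).**
>
> 1. Set $U_0=[n]$. For $k=0,1,\dots$, as long as $P(U_k)<1$, call the ratio oracle on $U_k$. Let it return the batch $B_{k+1}$, with cost bound $C_{k+1}$ and ratio $\lambda_{k+1}$. Set $U_{k+1}=U_k\setminus B_{k+1}$. Let $\ell$ be the number of batches found.
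> 2. For $k=0,\dots,\ell$, call the value oracle on $U_k$, and let $D_k$ be the cost of the cover it returns. Define
> $$P_k=P([n]\setminus U_k),\qquad f_k(y)=\sum_{j=1}^kP_{j-1}C_j+P_k\cdot y .$$
> 3. Choose $k$ to minimize $f_k(D_k)$. Output $B_1,\dots,B_k$ followed by the cover of $U_k$, with repeated tests removed.

The greedy batches are nonempty and disjoint, so $\ell\le n$ and the algorithm runs in polynomial time. The expected cost $\mathsf{ALG}$ of its output is at most $\min_k f_k(D_k)$.

We view $f_k(y)$ as the cost of quitting after $k$ batches with penalty $y$. For $k<\ell$, running one more batch changes this cost by
$$f_{k+1}(y)-f_k(y)=P_k\cdot\bigl(1-P(B_{k+1})\bigr)\cdot(\lambda_{k+1}-y).\tag{2}$$

**The potential function.** Let $\alpha=\max\{2\rho,\gamma\}$. For $S\subseteq[n]$, define
$$\Phi(S)=\min_{0\le k\le\ell}f_k\bigl(\alpha\, c(S)\bigr).$$

**Lemma 2.1.** *For all $S,T\subseteq[n]$,*
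$$\Phi(S\cup T)-\Phi(S)\le\frac{\alpha^2}{\alpha-\rho}\cdot P(S)\cdot c(T).$$

*Proof.* Let $k$ be the largest index attaining the minimum in $\Phi(S)$. Using the same index for $S\cup T$, subadditivity gives
$$\Phi(S\cup T)-\Phi(S)\le\alpha\, P_k\,\bigl(c(S\cup T)-c(S)\bigr)\le\alpha\, P_k\, c(T).$$
Let $W=S\cap U_k$. Since $S\setminus W\subseteq[n]\setminus U_k$, we have $P(S)\ge P_k\cdot P(W)$. So it suffices to show that $P(W)\ge1-\rho/\alpha$.

Suppose instead that $1-P(W)>\rho/\alpha$. Then $P(U_k)<1$, so $k<\ell$. By (1) and monotonicity,
$$\lambda_{k+1}\le\frac{\rho\, c(W)}{1-P(W)}\le\alpha\, c(S).$$
By (2), the index $k+1$ also attains the minimum in $\Phi(S)$. This contradicts the choice of $k$. ∎

*Proof of Theorem 1.1.* Every $k$ satisfies $D_k\le\gamma\, c(U_k)\le\alpha\, c([n])$, so $\mathsf{ALG}\le\Phi([n])$. Also $\Phi(\varnothing)=f_0(0)=0$. Let $\langle O_1,\dots,O_m\rangle$ be an optimal solution, and let $S_j=O_1\cup\dots\cup O_j$, with $S_0=\varnothing$. By Lemma 2.1,
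$$\mathsf{ALG}\le\sum_{j=1}^m\bigl(\Phi(S_j)-\Phi(S_{j-1})\bigr)\le\frac{\alpha^2}{\alpha-\rho}\sum_{j=1}^mP(S_{j-1})\,c(O_j)=\frac{\alpha^2}{\alpha-\rho}\cdot\mathsf{OPT}.$$
Finally, $\alpha\ge2\rho$ gives
$$\frac{\alpha^2}{\alpha-\rho}=\alpha+\rho\cdot\frac{\alpha}{\alpha-\rho}\le\alpha+2\rho=\max\{4\rho,\,2\rho+\gamma\}.\qquad∎$$

### 2.1 A Sharper Constant

The proof of the main theorem is now complete. As a supplement, we show that raising the penalty continuously improves the ratio further. For exact oracles it becomes $e$, whereas approximating MSSC within any constant below $4$ is NP-hard [FLT04].

**Theorem 2.2.** *If all $p_i>0$, then Algorithm 1 has approximation ratio at most $\beta e^{\rho/\beta}$, where $\beta=\max\{\rho,\gamma\}$.*

*Proof.* The function $F(y)=\min_kf_k(y)$ is continuous and piecewise linear, with $F(0)=0$. For $y>0$, let $k=k(y)$ be the largest index attaining $F(y)$. Then $F'(y)=P_k$ for all but finitely many $y$. Moreover,
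$$1-P(W)\le\rho\, c(W)/y\qquad\text{for all }W\subseteq U_k.\tag{3}$$
Indeed, if $k=\ell$ then the left side is zero. Otherwise $\lambda_{k+1}>y$ by (2), and (3) follows from (1).

For $p\in(0,1]$, let $\mu(p)=\int_0^1p^\theta\,d\theta$. This function is increasing, takes values in $(0,1]$, and satisfies $\mu(p)\ln(1/p)=1-p$. With $O_j$ and $S_j$ as above, put
$$\tau_j=\frac{c(O_j)}{\mu(P(O_j))}\ge c(O_j),\qquad t_j=\tau_1+\dots+\tau_j,\qquad t_0=0.$$
For each $j$, the set $W_j=O_j\cap U_k$ has $P(W_j)\ge P(O_j)$ and $c(W_j)\le c(O_j)$. So (3) gives
$$\ln\frac1{P(W_j)}=\frac{1-P(W_j)}{\mu(P(W_j))}\le\frac{\rho\,\tau_j}{y}.\tag{4}$$

Now take $y=\beta(t_{j-1}+\theta\tau_j)>0$ with $\theta\in[0,1]$, and expand $P(S_{j-1})\,P(O_j)^\theta$ as a product over tests. The tests outside $U_k$ contribute a factor of at least $P_k$. By (4), the tests inside $U_k$ contribute a factor of at least $e^{-\rho(t_{j-1}+\theta\tau_j)/y}=e^{-\rho/\beta}$. Hence
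$$P_{k(y)}\le e^{\rho/\beta}\,P(S_{j-1})\,P(O_j)^\theta .$$
Integrating over $\theta\in[0,1]$ yields
$$F(\beta t_j)-F(\beta t_{j-1})\le\beta\tau_j\,e^{\rho/\beta}\,P(S_{j-1})\,\mu(P(O_j))=\beta e^{\rho/\beta}\,P(S_{j-1})\,c(O_j),$$
which also holds trivially when $\tau_j=0$. Summing over $j$ gives $F(\beta t_m)\le\beta e^{\rho/\beta}\cdot\mathsf{OPT}$. Since $D_k\le\gamma\,c([n])\le\beta t_m$ for every $k$, we have $\mathsf{ALG}\le F(\beta t_m)$. ∎

## 3 Applications

The algorithm is unchanged, so the oracles constructed in [HNT25, §3] can be used as they are. Table 1 lists the resulting ratios for three of the cost structures treated there.

| Cost structure | $\rho$ | $\gamma$ | [HNT25] | Theorem 1.1 | Theorem 2.2 |
|---|---|---|---|---|---|
| Tree | $1+\epsilon$ | $1$ | $5+\epsilon$ | $4+\epsilon$ | $e+\epsilon$ |
| Machine activation ($n\ge8$) | $1$ | $\ln n$ | $4+\ln n$ | $2+\ln n$ | $e-1+\ln n$ |
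| Routing (general metric) | $2+\epsilon$ | $\le1.5$ | $9.5$ | $8+\epsilon$ | $2e+\epsilon$ |

*Table 1: Approximation ratios, with the oracle guarantees quoted from [HNT25]. The last column assumes that all $p_i>0$.*

## AI Disclosure

This paper, including its proofs, was written by Claude, an AI system, independently of the authors of [HNT25].

## References

[BBFT20] N. Bansal, J. Batra, M. Farhadi and P. Tetali. Improved approximations for min sum vertex cover and generalized min sum set cover. arXiv:2007.09172, 2020.

[BBH+98] A. Bar-Noy, M. Bellare, M. M. Halldórsson, H. Shachnai and T. Tamir. On chromatic sums and distributed resource allocation. *Information and Computation* 140, 1998.

[But72] R. Butterworth. Some reliability fault-testing models. *Operations Research* 20, 1972.

[CGMT21] S. Chawla, E. Gergatsouli, J. McMahan and C. Tzamos. Approximating Pandora's box with correlations. arXiv:2108.12976, 2021.

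[DGSÜ16] R. Daldal, I. Gamzu, D. Segev and T. Ünlüyurt. Approximation algorithms for sequential batch-testing of series systems. *Naval Research Logistics* 63, 2016.

[DÖS+17] R. Daldal, Ö. Özlük, B. Selçuk, Z. Shahmoradi and T. Ünlüyurt. Sequential testing in batches. *Annals of Operations Research* 253, 2017.

[FLT04] U. Feige, L. Lovász and P. Tetali. Approximating min sum set cover. *Algorithmica* 40, 2004.

[HHL20] F. Happach, L. Hellerstein and T. Lidbetter. A general framework for approximating min sum ordering problems. arXiv:2004.05954, 2020.

[HNT25] B. Harris, V. Nagarajan and R. Tan. Sequential testing with subadditive costs. arXiv:2501.18010, 2025.

[Mit60] L. G. Mitten. An analytic solution to the least cost testing sequence problem. *Journal of Industrial Engineering* 11, 1960.

[SS22] D. Segev and Y. Shaposhnik. A polynomial-time approximation scheme for sequential batch testing of series systems. *Operations Research* 70, 2022.

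[Ünl25] T. Ünlüyurt. Sequential testing problem: A follow-up review. arXiv:2511.15742, 2025.

[Whi80] P. Whittle. Multi-armed bandits and the Gittins index. *Journal of the Royal Statistical Society, Series B* 42, 1980.
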